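\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\zz{{\mathbb{Z}}}
\def\rr{{\mathbb{R}}}
\def\cc{{\mathbb{C}}}
\def\sph{{\mathbb{S}}}
\def\spc{{\mathfrak{s}}}
\def\swf{{\mathrm{SWF}}}
\def\dir{{\not\!\partial}}
\def\LL{{\mathcal{L}}}
\def\JJ{{\mathcal{J}}}
\def\NN{{\mathcal{N}}}
\def\cat{{\mathfrak{S}}}
\def\pros{{\text{Pro-}\mathfrak{S}'}}
\def\et{{\tilde{E}S^1}}
\def\fin{{\hspace{15pt}\square}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Periodic Floer pro-spectra]{Periodic Floer pro-spectra without generic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Kronheimer and Manolescu which assigns two periodic Floer homotopy types to a three-manifold with $b_1=1$ and a nontorsion $spin^c$ structure. Both come from a single construction, in which a function of the harmonic part of the connection is added to the Chern-Simons-Dirac functional. The function is linear for one invariant and V-shaped for the other. No genericity assumption is needed.
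\end{abstract}

\maketitle

\section{Introduction}

Cohen, Jones and Segal \cite{CJS} asked whether Floer homology comes from a stable homotopy type. For the Seiberg-Witten equations on a rational homology sphere, Manolescu \cite{M} showed that it does, by combining the finite dimensional approximation of Bauer and Furuta \cite{BF} with the Conley index. Kronheimer and Manolescu \cite{KM} then treated a closed, connected, oriented 3-manifold $Y$ with $b_1(Y)=1$ and a $spin^c$ structure $\spc$ with $c_1(\spc)$ nontorsion. This paper gives a simpler proof of their main theorem.

Write $\cat'$ for the category of $S^1$-spectra modulo phantom maps, and $\ell$ for the positive generator of $\{(h\cup c_1(\spc))[Y] \mid h\in H^1(Y;\zz)\}$.

\begin{theorem}[Kronheimer-Manolescu]\label{main}
a) For each metric $g$ and $spin^c$ connection $A_0$, the finite dimensional approximations of the Seiberg-Witten flow determine a pointed $S^1$-equivariant pro-spectrum $\swf(Y,\spc,g,A_0)$, unique up to canonical equivalence in $\pros$. Another choice of $(g,A_0)$ suspends or desuspends it by a complex representation. There is a natural equivalence $\swf\to\Sigma^E\swf$, where $E=\cc^{\ell/2}$.

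b) The flow with a nonexact perturbation in the class $-c_1(\spc)$ determines a spectrum $\swf_0(Y,\spc,g,A_0)$ with all the properties listed in (a). There is a natural morphism $j:\swf_0\to\swf$, and it is an isomorphism on homology and on Borel homology.

c) Let $K=H^1(Y;\rr)\oplus\ker\dir_{A_0}$. Then $\Sigma^K\swf(\bar Y,\bar\spc,g,A_0)$ is dual to $\swf(Y,\spc,g,A_0)$. For $\swf_0$ this fails, with $K$ or with any other suspension.
\end{theorem}

The shift $K$ is not displayed in \cite{KM}. It comes from the normalization used there, which we keep. Duality of pro-spectra is defined in Subsection~\ref{sec:cat}.

The Coulomb slice carries a residual gauge action of $\zz$, which translates the harmonic coordinate $p$ of the connection. One therefore has to cut the flow into bounded pieces. For $\swf$, the levels of the Chern-Simons-Dirac functional $CSD$ will do. The nonexact perturbation replaces $CSD$ by the periodic functional $\LL=CSD-\kappa p$, where $\kappa>0$ is a constant, and the levels of $\LL$ do not bound $p$. In \cite{KM} a generic perturbation makes the critical points discrete, and two kinds of transverse functions are then built to do the cutting. To define $j$, one constructs $\swf$ a second time by this method. Khandhawit, Lin and Sasahira \cite{KLS1, KLS2} carried out the construction of $\swf_0$ in detail and for all $b_1$, again using generic perturbations and transverse functions. They point out that the admissible perturbations need not form a path connected set, which is a main complication in proving invariance. The construction of \cite{SS} is of a different kind and requires $c_1(\spc)$ to be torsion.

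We use instead the flow of
$$\LL_f=\LL+f(p),$$
and we cut it by the levels of $\LL_f$ itself. The choice $f(t)=\kappa t$ gives $\swf$. A smoothing of $\epsilon|t|$, for any $\epsilon>0$, gives $\swf_0$. This simplifies the proof in three ways.
\begin{enumerate}
\item Only the levels have to be regular, and Sard's theorem supplies regular levels for every $f$. No transversality theorem or transverse function is needed.
\item The admissible data form convex sets, so one continuation argument gives the invariance and the periodicity of both objects.
\item The functions $\kappa|t|$ and $\kappa t$ agree on a half-line. So $j$ is the map from a Conley index to that of a repeller, and $\swf$ is constructed only once.
\end{enumerate}
We also prove the failure of duality directly, with no appeal to a computation in Heegaard Floer or monopole Floer homology.

Several ingredients are borrowed. The approximation scheme is that of \cite{M}; see also \cite{GIP, Kh}. From \cite{KM} we take the cutting of $CSD$ between levels, the mechanism behind periodicity, the use of periodicity to push the fiber of $j$ into high degrees, and the example $S^1\times S^2$. Functions of $p$ occur in \cite{KM, KLS1} as periodic perturbations or as parts of the cutting functions; the change here is to let an unbounded one alter the flow. This is reminiscent of the Hamiltonians used in symplectic homology \cite{V}, and of the comparison of balanced and monotone perturbations in \cite[\S 31]{KMr}. Our use of Sard's theorem through a finite dimensional reduction is classical.

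No result of \cite{KM, KLS1, KLS2} about the Seiberg-Witten equations is used. We rely on standard elliptic theory, finite dimensional Conley theory and stable homotopy theory.

\section{Seiberg-Witten trajectories}

We follow the sign conventions of \cite[\S 4]{KMr}. Let $W_0$ be the spinor bundle, $\rho$ Clifford multiplication, $F$ the curvature of $A_0$ on $\det W_0$, and $\dir_a=\dir+\rho(a)$ the Dirac operator of $A_0+a$. We write $\|\cdot\|_s$ for the $L^2_s$ norm. Fix $k\geq 2$, and let $V$ be the $L^2_k$ completion of the Coulomb slice $i\ker d^*\oplus\Gamma(W_0)$. The circle acts on the second summand. Set
$$CSD(a,\phi)=-\frac12\int_Y a\wedge(da+F+i\nu)+\frac12\int_Y\langle\phi,\dir_a\phi\rangle .$$
Here $\nu$ is any exact 2-form. One may take $\nu=0$; we carry it along to cover the choices made in \cite{KM}.

Let $u:Y\to S^1$ be a harmonic map with $([u]\cup c_1(\spc))[Y]=\ell$, and put
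$$\theta=-u^{-1}du,\qquad T(a,\phi)=(a+\theta,u\phi),\qquad p(a,\phi)=\langle a,\theta\rangle/\|\theta\|_0^2 .$$
Then $p\circ T=p+1$ and $CSD\circ T=CSD+\kappa$, where $\kappa=2\pi^2\ell$. Hence $\LL=CSD-\kappa p$ is invariant under $T$. Subtracting $\kappa p$ adds to $i\nu$ the harmonic form that cancels the class of $F$, so $\LL$ is the functional with a perturbation in the class $-c_1(\spc)$.

Let $f:\rr\to\rr$ be smooth, with bounded derivative. We call $z=(g,A_0,\nu,f)$ a \emph{parameter}. When $g$ varies, we regard $V$ as a fixed space by identifying the spinor bundles and identifying $\ker d^*$ with $\Omega^1/d\Omega^0$. In Coulomb gauge, the downward gradient flow of $\LL_f=\LL+f\circ p$ is
\begin{equation}\label{flow}
\dot x=-(l+c)(x),
\end{equation}
where $l(a,\phi)=(*da,\dir\phi)$ and
$$c(a,\phi)=\Bigl(\tau(\phi)-d\xi+\tfrac12{*}(F+i\nu)+(f'(p)-\kappa)\frac{\theta}{\|\theta\|_0^2},\ \rho(a)\phi+\xi\phi\Bigr).$$
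Here $\tau(\phi)=\rho^{-1}(\phi\phi^*)_0$, and $\xi$ is the solution of $d^*d\xi=d^*\tau(\phi)$ with mean zero. The field $l+c$ differs from the $L^2$ gradient $\nabla\LL_f$ by the infinitesimal gauge transformation $(-d\xi,\xi\phi)$. Thus its zeros are the critical points of $\LL_f$, and along solutions
\begin{equation}\label{energy}
\frac{d}{dt}\LL_f=-\|\nabla\LL_f\|_0^2 .
\end{equation}
On the fixed subspace $\phi=0$ we have
\begin{equation}\label{red}
\dot p=-f'(p)/\|\theta\|_0^2 .
\end{equation}
A \emph{trajectory} will mean a bounded solution $x:\rr\to V$ of (\ref{flow}). The map $T^{-1}$ takes trajectories for $f$ to trajectories for $f(\cdot+1)$.

We need two estimates. Sobolev multiplication gives
\begin{equation}\label{mult}
\|c(x)\|_{s-3/4}\leq C_s(1+\|x\|_s^2)\qquad (s\geq 7/8).
\end{equation}
Next, add a constant to $l$ to get an operator $l'$ whose eigenvalues satisfy $|\mu|\geq2\gamma>0$. A bounded path $x$ is the convolution of $y=\dot x+l'x$ with a kernel of size at most $e^{-|\mu t|}$ on the $\mu$-eigenspace. Since $|\mu|^{7/8}e^{-|\mu t|}\leq C|t|^{-7/8}e^{-\gamma|t|}$, we get
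\begin{equation}\label{lin}
\|x(t)\|_{s+7/8}\leq C_s\int_\rr|t'|^{-7/8}e^{-\gamma|t'|}\,\|y(t+t')\|_s\,dt' .
\end{equation}
On coexact 1-forms this holds with $l'=*d$. For a trajectory, (\ref{mult}) and (\ref{lin}) turn a bound on $\|x(t)\|_s$ with $s\geq 7/8$ into a bound on $\|x(t)\|_{s+1/8}$. This works both for uniform bounds and for bounds polynomial in $t$, and we refer to it as \emph{bootstrapping}. In particular, trajectories are smooth.

\begin{proposition}\label{bound}
For each $B>0$ there are constants $R_s$ and $M$, locally uniform in $(g,A_0,\nu)$, with the following property. Suppose $|f'|\leq B$ and $x$ is a point on a trajectory. Then the translate $T^nx$ with $0\leq p<1$ satisfies $\|T^nx\|_s\leq R_s$ for all $s$, and $|\LL(x)|\leq M$.
\end{proposition}

\noindent{\bf Proof.} Applying a power of $T$ and translating $f$, we may assume that the point is $x(0)$ and that $0\leq p(x(0))<1$. The pair $(A_0+a+\xi\,dt,\phi)$ solves the Seiberg-Witten equations on $\rr\times Y$, with a perturbation that is uniformly bounded in $C^0$. The Weitzenb\"ock formula gives
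\begin{equation}\label{weitz}
\Delta|\phi|^2+|\phi|^4\leq C|\phi|^2 .
\end{equation}
As $\phi$ is bounded, $|\phi|^2-\epsilon t^2$ has a maximum, and there $|\phi|^4\leq C|\phi|^2+2\epsilon$. Letting $\epsilon\to0$, we find $|\phi|^2\leq C$ everywhere.

So the 1-form component of $c(x)$ is uniformly bounded in $L^2$. This bounds $\dot p$, and by (\ref{lin}) it bounds the coexact part of $a$. Hence $\|x(t)\|_0+\|c(x(t))\|_0\leq C'(1+|t|)$. By (\ref{lin}), a bound of the same form holds for $\|x(t)\|_{7/8}$. Bootstrapping now bounds every $\|x(0)\|_s$, and therefore $\LL(x(0))$. $\fin$
\medskip

For $\lambda>0$, let $V_\lambda$ and $V_\lambda^-$ be the sums of the eigenspaces of $l$ with eigenvalues in $[-\lambda,\lambda]$ and $[-\lambda,0]$, respectively. Let $P_\lambda$ be the orthogonal projection onto $V_\lambda$. An \emph{approximation of order $\lambda$} to (\ref{flow}) is obtained by replacing $c$ with a convex combination of maps $P_\mu cP_\mu$, where $\lambda\leq\mu\leq\infty$ and $P_\infty=1$. Since $p\circ P_\mu=p$, equation (\ref{red}) holds for the approximations too.

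\begin{proposition}\label{conv}
Let $z_n\to z$ and $\lambda_n\to\infty$. Let $x_n:\rr\to V$ be uniformly bounded solutions of approximations of order $\lambda_n$ for the parameters $z_n$. Then a subsequence converges to a trajectory for $z$. The convergence of $x_n$ and $\dot x_n$ is locally uniform in $t$, in every $L^2_s$.
\end{proposition}

\noindent{\bf Proof.} The projections are uniformly bounded on each $L^2_s$, so (\ref{mult}) holds uniformly for the approximations. By bootstrapping, $x_n$ and $\dot x_n$ are uniformly bounded in every $L^2_s$. The theorems of Rellich and Arzel\`a-Ascoli give a convergent subsequence. We can pass to the limit in the equation because $\|(1-P_\mu)y\|_s\leq C\mu^{-1}\|y\|_{s+1}$. $\fin$

\begin{lemma}\label{sard}
For every parameter, the critical values of $\LL_f$ form a set of measure zero.
\end{lemma}

\noindent{\bf Proof.} The map $l+c:L^2_k\to L^2_{k-1}$ is smooth, with Fredholm derivative. At a zero $x_0$, let $\Pi$ be a projection onto the image of the derivative. By the implicit function theorem, the equation $\Pi(l+c)(x)=0$ defines near $x_0$ a smooth finite dimensional manifold. All nearby critical points of $\LL_f$ lie on it and are critical for the restriction of $\LL_f$, to which Sard's theorem applies. Countably many such manifolds cover the critical set. $\fin$

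\section{The construction of $\swf$}

This section proves Theorem~\ref{main} (a), in a form that also applies to $\swf_0$, and the first half of (c). All sets, maps and flows are $S^1$-equivariant.

\subsection{The Conley index.}
Let $S$ be an isolated invariant set of a smooth local flow on a finite dimensional semifree representation $U$. Its Conley index is $I(S)=N/L$, where $(N,L)$ is an index pair. We use the following standard facts. See \cite{C, Sa} for the theory, \cite{Fl, Ge} for the equivariant case, and \cite[\S 4]{KLS1}, \cite[\S 3]{KLS2} for summaries.

\smallskip
\noindent (C1) The index is well defined up to canonical homotopy equivalence and has the type of a finite semifree complex. Its fixed set is the index of $S^{S^1}$ in $U^{S^1}$. If $S^{S^1}$ is empty, the complex can be taken free away from the basepoint. Multiplying the flow by a hyperbolic linear flow suspends the index by the unstable space.

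\smallskip
\noindent (C2) Let $q$ be a smooth function with $\dot q<0$ on $S\cap\{q=0\}$. The maximal invariant subsets $S^-$ and $S^+$ of $S$ on which $q<0$ and $q>0$ form an attractor-repeller pair, and there is a cofibration sequence $I(S^-)\to I(S)\to I(S^+)$. Attractor maps compose, repeller maps compose, and maps of the two kinds commute. (For a small index pair, they are all inclusions and collapses of sets $N\cap\{q\leq0\}$.)

\smallskip
\noindent (C3) If $S_z$ is isolated in a family of flows, a path of parameters gives an equivalence between the indices at its ends. This depends only on the homotopy class of the path, respects concatenation, and commutes with the maps in (C1) and (C2).

\smallskip
\noindent (C4) Call an isolating neighborhood $N$ a \emph{block} if it carries index pairs $(N,L)$ and $(N,\bar L)$ for the flow and its reverse, with $\partial N\subset L\cup\bar L$. There are arbitrarily small blocks that are manifolds with boundary $L\cup\bar L$. For these, the collapse followed by the diagonal,
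$$\eta:U^+\to N/\partial N\to N/L\wedge N/\bar L,$$
is a Spanier-Whitehead duality (\cite{Co}, \cite[III.4--5]{LMS}).

\smallskip
The map $\eta$ is defined for every block and is independent of the block. Indeed, by the formula in \cite[Lemma 4.7]{Sa}, the canonical equivalences to $N'/L'$ and $N'/\bar L'$ carry $\eta$ to $\eta'$ followed by the two semiflows at a large time, and we can shrink this time to zero. Using product blocks, and the slices of a block for a family, we see that $\eta$ respects products and continuation. Comparing $N$ with the blocks $N\cap\{\pm q\leq0\}$, we see that it makes the attractor map of either flow dual to the repeller map of the other.

We now transfer these facts to (\ref{flow}).

\begin{definition}
A set $S$ of trajectories is {\bf isolated} if it consists of all the trajectories in some closed bounded set $\NN\subset V$, and these lie in the interior of $\NN$. For a family of parameters over a compact space $Z$, we use a set $\NN\subset Z\times V$. A {\bf wall} for $S$ is a smooth function $q$, defined near $\NN$, such that $\dot q<0$ wherever a trajectory of $S$ meets $\{q=0\}$.
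\end{definition}

By (\ref{energy}), $\LL_f-v$ is a wall whenever $v$ is a regular value. A trajectory that meets the zero set of a wall crosses it, so the subsets $S^-$ and $S^+$ of trajectories on which $q\leq0$ and $q\geq0$ are again isolated. Let $S_\lambda$ be the invariant part of $\NN\cap V_\lambda$ under the flow of $-(l+P_\lambda c)$.

\begin{proposition}\label{index}
For $\lambda$ large, the finite spectrum
$$J(S)=\Sigma^{-V_\lambda^-}I(S_\lambda)$$
is defined, and is independent of $\lambda$ and $\NN$ up to canonical equivalence. A wall gives an exact triangle $J(S^-)\to J(S)\to J(S^+)$, with the properties in (C2). If $S_z$ is isolated in a family, a path from $z_0$ to $z_1$ gives an equivalence
$$J(S_{z_1})\cong\Sigma^{m\cc}J(S_{z_0}),$$
where $m\in\zz$ is the spectral flow of $\dir$. It depends only on the homotopy class of the path, respects concatenation, and commutes with the maps given by walls.
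\end{proposition}

\noindent{\bf Proof.} Fix a parameter $z_0$. For nearby parameters and all approximations of large order, the solutions contained in $\NN$ lie in its interior, lie in any other given isolating set for $S$, and satisfy $\dot q<0$ at the zeros of a given wall. Otherwise we translate a sequence of counterexamples so that the failure occurs at $t=0$, and Proposition~\ref{conv} gives a trajectory of $S$ for which one of these conditions fails.

Let $\lambda<\mu$ be large. On $V_\mu$, the flow of $-(l+P_\lambda cP_\lambda)$ is the product of the flow on $V_\lambda$ and a hyperbolic linear flow, whose unstable space is the complement of $V_\lambda^-$ in $V_\mu^-$. So (C1), together with (C3) for the segment from $P_\lambda cP_\lambda$ to $P_\mu cP_\mu$, identifies the two definitions of $J(S)$. For three cutoffs the segments bound a triangle of approximations, so these identifications are transitive. By (C3) they commute with the maps of (C2).

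In a family, choose $\lambda$ large so that $\pm\lambda$ are not eigenvalues at $z_0$. Near $z_0$ the spaces $V_\lambda$ form a vector bundle, and (C3) identifies the indices. The 1-form parts of the spaces $V_\lambda^-$ also form a bundle, because $*d$ always has a one-dimensional kernel on coclosed forms. The spinor part is isomorphic to some $\cc^n$, uniquely up to homotopy, and $n$ drops by the spectral flow. This gives the equivalence near $z_0$. By (C3) for the product of a neighborhood of $z_0$ and the segment above, it is independent of $\lambda$. Hence these local equivalences agree on overlaps, and we compose them along paths and homotopies. $\fin$
\medskip

Since $p\circ P_\lambda=p$, the spectrum $J(S)$ depends on $f$ only through the restriction of $f'$ to $p(\NN)$.

\subsection{Spectra and pro-spectra.}\label{sec:cat}
We use the categories of \cite{KM}. Let $\cat$ be the homotopy category of semifree $S^1$-spectra indexed on $\rr^\infty\oplus\cc^\infty$, with morphisms $[\ ,\ ]$ and sphere spectrum $\sph$. A map is \emph{phantom} if its composite with every map from a finite spectrum vanishes. Dividing by these maps gives $\cat'$, with morphisms $[\ ,\ ]'$. The objects of $\pros$ are towers in $\cat'$, and
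$$[\{X_m\},\{X'_n\}]'=\lim_n\colim_m\,[X_m,X'_n]'.$$
The homology of a tower is the inverse limit of the homology of its terms.

The category of finite spectra is countable. So by the Brown-Adams theorem \cite{N}, $[W,X]'$ is the group of natural transformations $[-,W]\to[-,X]$ of functors on finite spectra. In particular, the telescope of a sequence of spectra is its colimit in $\cat'$.

For a tower $X=\{X_m\}$, let $DX$ be the colimit of the function spectra $F(X_m,\sph)$, as in \cite{KM}. We say that a pro-spectrum $X'$ is \emph{dual} to $X$ if there is an isomorphism $[W,X']'\cong[W,DX]'$, natural in the spectrum $W$. By the Brown-Adams theorem it is enough to give, for finite $W$, a natural isomorphism
\begin{equation}\label{dual}
[W,X']'\cong\colim_m\,[W\wedge X_m,\sph].
\end{equation}

\subsection{Taking limits.}

\begin{definition}
The function $f$ is a {\bf ramp} of slope $r>0$ if $f(t+1)=f(t)+r$ for all $t$. It is a {\bf well} of slope $r>0$ if, for some $t_0$, we have $f(t\pm1)=f(t)+r$ whenever $\pm t\geq t_0$.
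\end{definition}

The ramps form a convex set, and so do the wells. In a family of wells we require a common $t_0$.

Let $f$ be a ramp or a well. For regular values $v<w$, let $S(v,w)$ be the set of trajectories on which $v\leq\LL_f\leq w$. On these $f(p)$ is bounded, because $|\LL|\leq M$. Since $f$ is proper, $p$ is bounded, and then so is $\|x\|_k$, by Proposition~\ref{bound}. Thus for $R$ large the set $\{\|x\|_k\leq R,\ v\leq\LL_f\leq w\}$ isolates $S(v,w)$. Put $J(v,w)=J(S(v,w))$.

For $v<v'<w<w'$ we have attractor maps $J(v,w)\to J(v,w')$ and repeller maps $J(v,w)\to J(v',w)$, which commute. Regular values are dense by Lemma~\ref{sard}, so we can define
$$J(v,\infty)=\colim_{w\to\infty}J(v,w),\qquad \JJ(z)=\{J(v,\infty)\}_{v\to-\infty}.$$
Any two cofinal sequences of regular values give canonically equivalent results. We set
$$\swf(Y,\spc,g,A_0)=\JJ(z)\quad\text{for }f\text{ a ramp}.$$
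When $f(t)=\kappa t$ we have $\LL_f=CSD$, and this is the pro-spectrum of \cite{KM}.

\subsection{Invariance.}

\begin{proposition}\label{inv}
Let $z_0$ and $z_1$ be parameters whose functions are both ramps or both wells. There is a canonical equivalence $\JJ(z_1)\cong\Sigma^{m\cc}\JJ(z_0)$, where $m$ is the spectral flow of $\dir$. In particular, for fixed $(g,A_0)$ the object $\JJ(z)$ depends only on whether $f$ is a ramp or a well.
\end{proposition}

\noindent{\bf Proof.} Consider a family, with slopes $r(z)$, and a point $z_*$ in it. By Lemma~\ref{sard} we can choose $v$ so that all the numbers $v_n(z)=v+n\,r(z)$, $n\in\zz$, are regular values at $z=z_*$. We claim that they all stay regular on one neighborhood of $z_*$.

For a single $n$ this follows from Propositions~\ref{bound} and~\ref{conv}, applied to critical points. So it is enough to reduce to finitely many $n$. For a ramp, $T$ permutes the critical points and shifts their values by $r$. For a well, the inequality $|\LL_f-f(p)|\leq M$ shows that the critical values are bounded below. It also shows that a critical point $x$ of large value has $|p|>t_0+1$, so that one of $T^{\pm1}x$ is a critical point of value smaller by $r$. These bounds are uniform near $z_*$, and the claim follows.

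Over this neighborhood, Proposition~\ref{index} identifies the spectra $J(v_n,v_{n'})$ for all $n<n'$, compatibly with the maps between them. It therefore identifies the objects $\JJ(z)$, up to the stated suspension. Near any point, two such sequences of levels have interlacing subsequences, so they give the same identification. We obtain an equivalence for each path, depending only on its homotopy class. Since the parameters form a convex set, it depends only on the endpoints. $\fin$

\subsection{Periodicity.}
Consider the path $z_t=(g,A_0+t\theta,\nu,f(\cdot+t))$ for $0\leq t\leq1$. Its spectral flow is the index of the Dirac operator $\partial_t+\dir_{t\theta}$ on $S^1\times Y$. The determinant bundle there has $c_1=c_1(\spc)+2[dt]\cup[u]$, so the index is $c_1^2/8=+\ell/2$. The linear isometry $(a,\phi)\mapsto(a,u^{-1}\phi)$ carries $l$, $c$ and the functional for $z_1$ to those for $(g,A_0,\nu,f(\cdot+1))$. Proposition~\ref{inv} now gives
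$$\JJ(z_0)\cong\JJ(g,A_0,\nu,f(\cdot+1))\cong\JJ(z_1)\cong\Sigma^E\JJ(z_0).$$
The constant factor in $u$ does not matter, as $S^1$ is connected. The construction can be made in families, so it commutes with the equivalences of Proposition~\ref{inv}. This completes the proof of Theorem~\ref{main} (a).

The same path applies to a single isolated set $S$, for any $f$. The equation for $z_t$ is the equation for $z_0$ translated by $-t\theta$, so $S$ continues to $S-\theta$, which the isometry takes to $T^{-1}S$. Thus
\begin{equation}\label{shift}
J(T^{-1}S)\cong\Sigma^EJ(S),
\end{equation}
where the left side is formed with $f(\cdot+1)$.

\subsection{Duality.}
Take $f(t)=\kappa t$, and use bars for the objects associated to $\bar Y$. Note that $K=\ker l$.

\begin{proposition}\label{duality}
There are equivalences $DJ(v,w)\cong\Sigma^K\bar J(-w,-v)$ which exchange the attractor and repeller maps. Moreover, $\Sigma^K\swf(\bar Y)$ is dual to $\swf(Y)$.
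\end{proposition}

\noindent{\bf Proof.} Reversing the orientation changes the signs of $CSD$, $l$ and $c$. So it reverses every approximate flow, and $V_\lambda^-\oplus\bar V_\lambda^-=V_\lambda\oplus K$. The first assertion follows from (C4). These equivalences are independent of $\lambda$ because $\eta$ respects products and continuation.

It remains to interchange two limits. Restrict $v$ and $w$ to a coset of $\kappa\zz$ consisting of regular values. By (\ref{red}) and (C1), the spectrum $\bar J(-w-\kappa,-w)$ is built from finitely many free cells. By (\ref{shift}), increasing $w$ by $\kappa$ raises their dimensions by $\ell$. This spectrum is the fiber of $\bar J(-w-\kappa,-v)\to\bar J(-w,-v)$. So for a finite spectrum $W$, the group
$$[W\wedge J(v,w),\sph]\cong[W,\Sigma^K\bar J(-w,-v)]$$
is independent of $w$ once $w$ exceeds a bound that does not depend on $v$. The same holds for $\Sigma W$. By the Milnor sequence, the stable value is $[W\wedge J(v,\infty),\sph]$. (In particular this group contains no phantom maps, so there is no ambiguity in the maps of (\ref{dual}).) Hence, for all large $w$,
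$$\colim_{v\to-\infty}\,[W\wedge J(v,\infty),\sph]\cong[W,\Sigma^K\bar J(-w,\infty)].$$
The inverse limit over $w$ is (\ref{dual}). $\fin$

\begin{remark}
One cannot ask in general for $\Sigma^K\swf(\bar Y)$ to be isomorphic in $\pros$ to the constant tower on $D\swf(Y)$. It would then be a retract of some $\Sigma^K\bar J(v,\infty)$, whose homology is bounded above by (\ref{shift}). By periodicity, its homology would have to vanish.
\end{remark}

\section{Nonexact perturbations}

\subsection{The spectrum $\swf_0$.}
Let $f$ be a well. Then $\LL_f\geq\min f-M$ on all trajectories. So $S(v,w)$ is independent of $v\ll0$, and we call it $S(-\infty,w)$. The tower $\JJ(z)$ is eventually constant, and we define the spectrum
$$\swf_0(Y,\spc,g,A_0)=\JJ(z)=\colim_{w\to\infty}J(-\infty,w)\quad\text{for }f\text{ a well}.$$
Its invariance and periodicity were proved in the previous section.

Fix a smooth, even, convex function $f_0$ with $f_0(t)=\kappa|t|$ for $|t|\geq1$ and $f_0''(0)>0$. Using the well $\delta f_0$, we obtain $\swf_0$ from the flow of $\LL$ with an auxiliary term that is as small as we like. In \cite{KM} the auxiliary term is a sine function instead. We check that the result is the same. This is not used in the rest of the paper.

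The data in \cite[\S 4]{KM} are $f(t)=\epsilon\sin2\pi t$ and two smooth functions $q_\pm$, defined on the union of the $T$-translates of a large ball. The function $\pm q_\pm$ has the sign of $p$ when $|p|$ is large, and $dq_\pm(l+c)>0$ on $\{q_\pm=0\}$. The regions $\{q_+\circ T^{-n}\leq0,\ q_-\circ T^n\leq0\}$ increase with $n$. If $S_n$ is the set of trajectories in the $n$th region, the spectrum defined there is $\colim_nJ(S_n)$.

\begin{proposition}
For any such data, $\colim_nJ(S_n)\cong\swf_0$.
\end{proposition}

\noindent{\bf Proof.} Add $\delta f_0$ to $f$, with $0\leq\delta\leq1$. By Proposition~\ref{bound}, all trajectories lie in the union of the $T$-translates of a fixed set that is compact in $C^\infty$. This union meets $\{q_\pm=0\}$ in a compact set, and the vector field changes by a multiple of $\theta$ of size $O(\delta)$. So for small $\delta$ all the translates of $q_\pm$ remain walls, and the whole direct system $J(S_n)$ continues to some $\delta>0$. At that point $f+\delta f_0$ is a well. Since $p$ is bounded on each $S_n$ and on each $S(-\infty,w)$, every member of either family is cut out by walls from a member of the other. Hence the two colimits agree. $\fin$

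\subsection{The morphism $j$.}
From now on, $S(v,w)$ and $J(v,w)$ with $v$ finite refer to $CSD$. For $\sigma\geq0$ consider the well
$$f_\sigma(t)=f_0(t+\sigma)-\kappa\sigma .$$
It equals $\kappa t$ for $t\geq1-\sigma$, and $-\kappa t-2\kappa\sigma$ for $t\leq-1-\sigma$. We mark the objects associated to it with a superscript $\sigma$. Let $M$ be the constant of Proposition~\ref{bound} for $B=\kappa$.

Given a regular value $v$ of $CSD$, choose $\sigma$ so that
\begin{equation}\label{far}
v-M>\kappa(1-\sigma).
\end{equation}
Suppose that $x$ lies on a trajectory of either $CSD$ or $\LL_{f_\sigma}$, and that $CSD(x)\geq v$. Then $p(x)>1-\sigma$, so the two functionals coincide near $x$. It follows that $CSD-v$ is a wall for $S^\sigma(-\infty,w)$, for any regular value $w>v$ of $\LL_{f_\sigma}$, and that the trajectories above this wall are exactly those of $S(v,w)$. We get an exact triangle
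\begin{equation}\label{tri}
G(\sigma,v,w)\to J^\sigma(-\infty,w)\to J(v,w),
\end{equation}
where $G(\sigma,v,w)$ is the spectrum of the trajectories for $f_\sigma$ on which $\LL_{f_\sigma}\leq w$ and $CSD\leq v$. Letting $w\to\infty$, we obtain
$$j_v:\swf_0\to J(v,\infty).$$

Continuation in $\sigma$ or in $f_0$ commutes with the second map in (\ref{tri}). It acts as the identity on $J(v,w)$, near which the flow does not change. So $j_v$ is independent of these choices. Repeller maps compose, so the $j_v$ define a morphism $j:\swf_0\to\swf$ in $\pros$. By Proposition~\ref{index}, $j$ commutes with continuation in $(g,A_0,\nu)$. It also commutes with the isometry $(a,\phi)\mapsto(a,u^{-1}\phi)$, and hence with periodicity.

\section{Floer homologies}

\subsection{The map induced by $j$.}
Let $h_*$ be reduced homology, Borel homology, or nonequivariant stable homotopy. Each commutes with telescopes, vanishes in low degrees on any finite spectrum, and satisfies $h_i(\Sigma^EX)\cong h_{i-\ell}(X)$. The next statement completes the proof of Theorem~\ref{main} (b).

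\begin{proposition}\label{hom}
For each $i$, the map $h_i(j_v)$ is an isomorphism for a sequence of levels $v\to-\infty$. Hence $h_*(j)$ is an isomorphism.
\end{proposition}

\noindent{\bf Proof.} Fix $\sigma$ and $v$ satisfying (\ref{far}). By Lemma~\ref{sard}, choose a large $w_0$ such that all the numbers $w_m=w_0+m\kappa$, $m\in\zz$, are regular values of $\LL_{f_\sigma}$. For $m\geq0$, the cofiber of $G(\sigma,v,w_m)\to G(\sigma,v,w_{m+1})$ is $J(Q_m)$, where $Q_m$ consists of the trajectories with $w_m\leq\LL_{f_\sigma}\leq w_{m+1}$ and $CSD\leq v$.

On $Q_m$ we have $f_\sigma(p)-\kappa p\geq w_0-v$, which forces $p\ll0$. In that region $f_\sigma$ agrees with the linear function $\tilde f(t)=-\kappa t-2\kappa\sigma$. Conversely, a trajectory for $\tilde f$ with $\LL_{\tilde f}\geq w_0$ has $p\ll0$ and $CSD\leq v$, because $|\LL|\leq M$. So $Q_m$ is the set of all trajectories for $\tilde f$ between the levels $w_m$ and $w_{m+1}$. Therefore $Q_m=T^{-m}Q_0$, and $J(Q_m)\cong\Sigma^{mE}J(Q_0)$ by (\ref{shift}). By induction on $m$, there is an $i_0$ such that
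$$h_i(G(\sigma,v,w_m))=0\quad\text{for all }i<i_0\text{ and }m\geq0 .$$

The pair $(\sigma+n,v-n\kappa)$ also satisfies (\ref{far}). Since $f_\sigma(\cdot+n)=f_{\sigma+n}+n\kappa$, formula (\ref{shift}) gives
$$G(\sigma+n,\,v-n\kappa,\,w_m-n\kappa)\cong\Sigma^{nE}G(\sigma,v,w_m).$$
Apply $h_*$ to (\ref{tri}) and let $m\to\infty$. We find that $h_i(j_{v-n\kappa})$ is an isomorphism for $i<i_0+n\ell$. $\fin$

\subsection{The example $S^1\times S^2$.}
We finish the proof of Theorem~\ref{main} (c). Let $\et=\colim_n(\cc^n)^+$, the cofiber of $ES^1_+\to S^0$. Smashing with $\et$ kills free cells, absorbs complex suspensions, and does not change a nonequivariantly contractible spectrum.

\begin{lemma}\label{ex}
For $Y=S^1\times S^2$, with either orientation and any nontorsion $\spc$, we have $\swf_0\cong\Sigma^{-1}\et$.
\end{lemma}

\noindent{\bf Proof.} By Proposition~\ref{inv} we may take $g$ of positive scalar curvature, $F$ harmonic and $\nu=0$. For the flow of $CSD$, inequality (\ref{weitz}) then holds with $C=0$, so $\phi=0$ on every trajectory. By (\ref{red}) there are no trajectories at all, and every $J(v,w)$ is trivial. Proposition~\ref{hom} for stable homotopy shows that $\swf_0$ is nonequivariantly contractible. Hence $\swf_0\cong\et\wedge\swf_0$.

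Now use the well $f_0$. On the fixed subspace, the approximate flow is the product of (\ref{red}) and the linear flow of $-*d$ on coexact forms. Its only bounded orbit is the origin, which is hyperbolic. The unstable space is the 1-form part of $V_\lambda^-$ with the line $\rr\theta$ removed. So (C1) gives $\et\wedge J(-\infty,w)\cong\Sigma^{-1}\et$ for $w>f_0(0)$. The maps in the direct system have free cofibers, so they become equivalences after smashing with $\et$. $\fin$
\medskip

Suppose that some suspension of $\swf_0(\bar Y)$ were dual to $\swf_0(Y)$. The equivariant homotopy groups of $\et$ vanish in negative degrees. So Lemma~\ref{ex} and (\ref{dual}) would give $[\et,\Sigma^i\sph]=0$ for all large $i$. By the Milnor sequence, both $\lim$ and $\lim^1$ of the tower
$$\Gamma_n=[(\cc^n)^+,\Sigma^i\sph]$$
would vanish for all large $i$. We now argue as Gray \cite{Gr} did for phantom maps out of $\cc P^\infty$. He showed that a tower of countable abelian groups with $\lim^1=0$ is Mittag-Leffler. If also $\lim=0$, the tower is pro-zero: for each $n$, the map $\Gamma_{n'}\to\Gamma_n$ vanishes for $n'\gg n$.

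However, for $i\geq2$ the cofibration $S(\cc^n)_+\to S^0\to(\cc^n)^+$ identifies $\Gamma_n$ with $[S(\cc^n)_+,\Sigma^{i-1}\sph]$. The action on the unit sphere $S(\cc^n)$ is free, so this is the stable cohomotopy group $\pi^{i-1}(\cc P^{n-1}_+)$; see \cite[II.8]{LMS}. Thus
$$\Gamma_n\otimes\mathbb{Q}\cong H^{i-1}(\cc P^{n-1};\mathbb{Q}).$$
For odd $i$ and large $n$ these groups are $\mathbb{Q}$, and the maps between them are isomorphisms. This is a contradiction, and Theorem~\ref{main} is proved. $\fin$

\begin{remark}
The termwise form of duality fails for $\swf_0$ as well. If the tower $\{DJ(-\infty,w)\}$ were equivalent in $\pros$ to a suspension of $\swf_0(\bar Y)$, then by Lemma~\ref{ex} the tower $\Gamma_n$ would again be pro-zero for large $i$.
\end{remark}

\end{document}
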